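\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\coh}{{\rm H}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\prim}{{\rm prim}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\kernel}{Ker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{Tr}

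\begin{document}

\title{Polarizing limiting mixed Hodge structures\\ by invariant cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext[0]{2020 {\itshape Mathematics Subject Classification}.
Primary 14C30; Secondary 14D07, 32S35.}

\begin{abstract}
We give a short proof of Fujisawa's theorem that the cup product
polarizes the mixed Hodge structures on the relative log de Rham
cohomology of a projective log deformation. In each product whose
sign has to be determined, one factor comes from the cohomology of
the underlying space. Such a product is computed by pairing a
residue current with a differential form.
\end{abstract}

\section*{Introduction}

\begin{para}
The cohomology of a projective semistable family over a disc has a
limit, which is a polarized mixed Hodge structure by Schmid
\cite{Schmid}. Steenbrink described this mixed Hodge structure by a
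complex $A$ on the special fiber \cite{St76}. His description applies
to any projective log deformation $Y\to\ast$, whether or not it comes
from a family (\cite{St95}, \cite{FN03}). Fujisawa proved that in this
generality the cup product and an ample class give a polarization over
$\bQ$ \cite[Theorem 8.16]{Fu14}. We reprove that result as
Theorem \ref{main}. For its role in log Hodge theory, see \cite{FN15}.

By Saito \cite[4.2]{Saito} and Guill\'en--Navarro Aznar \cite{GN},
integration over the strata of $Y$ polarizes the graded quotients of
the weight filtration. The problem is to relate these integrals to
the cup product, since $A$ has no evident multiplication. Fujisawa
solves it by means of a second filtered complex $K$. He constructs a
filtered product on $K$, a trace on its weight spectral sequence and a
morphism $A\to K$, and then computes their composite on all graded
pieces of $A\otimes A$.

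We know of no other proof of the theorem. Fujisawa's method is carried
to higher log rank in \cite{Fu20} and is applied by K.-W.~Chen
\cite[2.4]{KChen}. Nakkajima simplifies a related comparison
isomorphism in \cite{Na1}, and treats products and weights in the
crystalline setting in \cite{Na2}. Q.~Chen \cite{QChen} obtains
polarizations from $\cD$-modules, but for a family over a disc and
without a $\bQ$-structure.
\end{para}

\begin{para}
Our proof needs neither a filtered product nor a morphism $A\to K$.
It rests on two observations. First, the monodromy logarithm $N$ is a
derivation. Hence the cup product pairing $Q$ respects the weight
filtration as soon as the latter is known to be the monodromy
filtration. Second, positivity concerns only the numbers $Q(x,N^ky)$
with $x$ and $y$ primitive for $N$, and then $N^ky$ comes from
$\coh^*(Y,\bC)$. So we only need the action of $\coh^*(Y,\bC)$, and
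this action commutes with every morphism of complexes of $\bC$-sheaves.
We compute it after mapping $A$ to a complex of currents.

Sections \ref{sec:prelim} and \ref{sec:A} set up the objects.
The map to currents is constructed in Section \ref{sec:res}.
Section \ref{sec:lef} contains the linear algebra of the $E_1$-terms,
and Section \ref{sec:trace} the computation of $Q(x,N^ky)$.
Section \ref{sec:K} identifies our data with those attached to $K$ in
\cite{Fu14}; it is used only for the last sentence of
Theorem \ref{main}. The theorem is stated and proved in
Section \ref{sec:main}.
\end{para}

\begin{para}
Several ingredients are borrowed. Adjoining a logarithm of $t$ to the
log de Rham complex goes back to \cite{St76} and \cite{Nav}, and the
Koszul model of the $\bQ$-structure to \cite{St95} and \cite{Fu08}.
The link between $N$ and the homology and cohomology of $Y$ is the
idea behind the Clemens--Schmid sequence \cite{Cl}. Complexes of
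currents are a standard model for homology (see \cite{Ja}), and
\cite{Fu14} also defines the trace by residues. The Laplacian argument
of Section \ref{sec:lef} is Deligne's, presented in
\cite[Section 4]{GN}; we include it in full.

Numbered references to \cite{Fu14} follow the arXiv text. Our $N$ is
$-N_K$ in the notation used there. Remark \ref{sign} explains why the
convention of \cite{CKS} requires this sign.
\end{para}

\section{Preliminaries}\label{sec:prelim}

\begin{para}\label{mono}
Put $\epsilon(a)=(-1)^{a(a-1)/2}$, so that
$\epsilon(a+1)=(-1)^a\epsilon(a)$ and $\epsilon(a+2)=-\epsilon(a)$.
We write $W[q]_m=W_{m-q}$. The Weil operator $C$ acts as
$(\sqrt{-1})^{p-p'}$ in type $(p,p')$.

The monodromy filtration $W=W(N)$ of a nilpotent endomorphism $N$ is
characterized by $NW_m\subset W_{m-2}$ and
$N^k:\gr^W_k\simeq\gr^W_{-k}$ for $k\ge0$. We put
$\Pi_k=\kernel(N^{k+1}:\gr_k^W\to\gr^W_{-k-2})$.
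The Jordan normal form shows that the $N^j\Pi_k$ span $\gr^W$ and that
\begin{equation}\label{jordan}
\kernel N^k\subset W_{k-1},\qquad N^kW_{k-1}=W_{-k-1}\qquad(k\ge0).
\end{equation}
The filtration $W(N)$ is functorial and compatible with duals
\cite[1.6]{WeilII}. Thus a pairing $Q$ with $Q(Nx,y)+Q(x,Ny)=0$
satisfies $Q(W_a,W_b)=0$ for $a+b<0$.
\end{para}

\begin{defn}[{\cite[(2.26)]{CKS}}]\label{pmhs}
A polarized mixed Hodge structure of weight $q$ over $\bQ$ consists of
a $\bQ$-mixed Hodge structure $(H,W[q],F)$, a rational endomorphism
$N$ and a rational $(-1)^q$-symmetric form $S$ such that
\begin{itemize}
\item[(a)] $N^{q+1}=0$, $W=W(N)$ and $NF^p\subset F^{p-1}$;
\item[(b)] $S(Nx,y)+S(x,Ny)=0$ and $S(F^p,F^{q-p+1})=0$;
\item[(c)] $S(Cx,N^k\bar x)>0$ for $k\ge0$ and
$0\ne x\in\Pi_k\subset\gr_k^WH_{\bC}$.
\end{itemize}
These conditions imply that $S$ is nondegenerate.
\end{defn}

\begin{para}\label{hodge}
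We use the following standard facts. The hypercohomology of a
cohomological mixed Hodge complex carries mixed Hodge structures, and
its weight spectral sequence is a spectral sequence of Hodge
structures degenerating at $E_2$ \cite[(8.1.9)]{HodgeIII}. Morphisms
of mixed Hodge structures are strict for $W$ and $F$
\cite[(2.3.5)]{HodgeII}. On a compact K\"ahler manifold $Z$ of
dimension $e$ with K\"ahler class $\ell$, the hard Lefschetz theorem
holds, and the Hermitian form
\begin{equation}\label{HR}
\epsilon(a)\int_ZC\alpha\wedge\bar\beta\wedge\ell^{e-a}
\end{equation}
is positive definite on the primitive part of $\coh^a(Z,\bC)$.
\end{para}

\begin{para}\label{setting}
Throughout, $Y\to\ast$ is a projective log deformation of pure
dimension $n$. As in \cite{Fu14}, its irreducible components
$Y_\lambda$ $(\lambda\in\Lambda)$ are assumed smooth. Thus $Y$ has a
log structure $M_Y$ with a global section $t$, and is locally the
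divisor $t=x_0\cdots x_s=0$ in a polydisc with coordinates
$x_0,\dots,x_n$, with the induced log structure. We fix an ample
invertible sheaf $\cL$ and put $\ell=c_1(\cL)\in\coh^2(Y,\bQ)$.

Choose a total order on $\Lambda$, and put
$Y_I=\bigcap_{\lambda\in I}Y_\lambda$ and
$Y^{(k)}=\coprod_{|I|=k+1}Y_I$. Then $Y^{(k)}$ is smooth and
projective of dimension $n-k$, or empty. Sheaves on it are regarded as
sheaves on $Y$. The alternating restriction $\rho$ of forms from
$Y^{(k)}$ to $Y^{(k+1)}$ is
\[
(\rho\phi)_J=\sum_i(-1)^i\phi_{J\setminus\{j_i\}}|_{Y_J},
\qquad J=\{j_0<\dots<j_{k+1}\}.
\]
\end{para}

\section{The complexes $P$ and $A$}\label{sec:A}

The cohomology to be polarized has two familiar models. One carries
the product, and the other carries the weight filtration.

\begin{para}\label{B}
Let $B_\bC=\omega_Y$ be the log de Rham complex, and let $W_mB_\bC$ be
generated by the forms with at most $m$ logarithmic factors. Its
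rational counterpart is the Koszul complex of \cite{Fu08},
\[
B_\bQ=\bigl(\Sym_\bQ\cO_Y/([1]-1)\bigr)\otimes_\bQ
\textstyle\bigwedge(M_Y^{\rm gp}\otimes\bQ).
\]
Here $[f]$ is the generator of degree $0$ given by $f\in\cO_Y$. The
differential is the derivation with $d[f]=\exp(\tpi f)\in M_Y^{\rm gp}$
and $dM_Y^{\rm gp}=0$. The subcomplex $W_mB_\bQ$ is generated by the
products with at most $m$ exterior factors outside $\cO_Y^*$. The
rules $[f]\mapsto f$ and $g\mapsto(\tpi)^{-1}\dlog g$ define a
filtered morphism $B_\bQ\to B_\bC$ of commutative differential graded
algebras.

Let $\kappa$ be $\bQ$ or $\bC$. We write $\theta\in B^1_\kappa$ for
the image of $t$, and in a chart $\xi_i\in B_\kappa^1$ for the image
of $x_i$ $(i\le s)$. So $\theta=\sum\xi_i$, and
$\xi_i=(\tpi)^{-1}\dlog x_i$ over $\bC$.
\end{para}

\begin{lem}\label{local}
Let $E$ be the exterior algebra over $\kappa$ on $\xi_0,\dots,\xi_s$,
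with $d=0$ and filtered by degree. Its inclusion in the stalk of
$(B_\kappa,W)$ at the origin of the chart is a filtered
quasi-isomorphism.
\end{lem}
\begin{proof}
Over $\bQ$ the stalk is $W_0B_\bQ\otimes E$. Since
$\cO_Y/\bQ\simeq\cO_Y^*\otimes\bQ$, the first factor is the de Rham
complex of a polynomial algebra, and its cohomology is $\bQ$. Over
$\bC$, expand forms into homogeneous terms under dilation of the
polydisc. The terms of degree zero form $E$. The remaining part is
contracted by the radial homotopy of the Poincar\'e lemma, which
preserves $W$.
\end{proof}

\begin{defn}
Let $P_\kappa=B_\kappa[u]$ be the differential graded algebra with
$\deg u=0$ and $du=\theta$. It has the derivation $N=-d/du$.
With a symbol $v$ to label the summands, put
\begin{gather*}
A_\kappa^q=\bigoplus_{r\ge0}(B_\kappa^{q+1}/W_r)\,v^r,\qquad
d(\eta v^r)=-d\eta\,v^r+\theta\wedge\eta\,v^{r+1},\\
W_mA_\kappa^q=\bigoplus_{r\ge\max(0,-m)}
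(W_{m+2r+1}B_\kappa^{q+1}/W_r)\,v^r,\qquad
F^pA_\bC^q=\bigoplus_{r\le q-p}(B_\bC^{q+1}/W_r)\,v^r .
\end{gather*}
Up to constant factors on the summands, this is Steenbrink's complex.
Multiplication by $v$ is an endomorphism of $A_\kappa$ which lowers
$W$ by $2$ and $F$ by $1$. We have a morphism of complexes
\[
\mu:P_\kappa\to A_\kappa,\qquad
\textstyle\sum_j u^j\eta_j\mapsto\theta\wedge\eta_0\,v^0 .
\]
\end{defn}

\begin{lem}\label{mu}
The morphism $\mu$ is a quasi-isomorphism, and $\mu N$ is homotopic to
$v\mu$.
\end{lem}
\begin{proof}
For the first claim, filter by powers of $u$ and of $v$, and use
Lemma \ref{local} to replace $B_\kappa$ by $E$. The complex
$(E,\theta\wedge)$ is exact. Hence $E[u]$ has cohomology $E/\theta E$,
through $u\mapsto0$. The target becomes the sum over $p\ge0$ of the
complexes $E^{p+1}v^0\to E^{p+2}v^1\to\cdots$, and has cohomology
$\theta E$. Finally $\theta\wedge:E/\theta E\to\theta E$ is bijective.

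For the second claim, put $h(\sum u^j\eta_j)=\eta_0v^0$. Then $dh+hd$
sends $\sum u^j\eta_j$ to
$\theta\wedge\eta_0\,v^1+\theta\wedge\eta_1\,v^0$, so it equals
$v\mu-\mu N$.
\end{proof}

\begin{para}\label{H}
Over $\bC$, the morphism $\mu$ factors as
\[
P_\bC\xrightarrow{\ u\mapsto0\ }
\omega_{Y/\ast}=\omega_Y/(\theta\wedge\omega_Y)
\xrightarrow{\ \theta\wedge\ }A_\bC .
\]
The first arrow is multiplicative. The second is a filtered
quasi-isomorphism from the stupid filtration to $F$; this is a local
statement, proved in \cite[Section 4]{St76}. We put
\[
H^q_\kappa=\coh^q(Y,P_\kappa)=\coh^q(Y,A_\kappa),
\qquad\text{so that}\quad H^q_\bC=\coh^q(Y,\omega_{Y/\ast}).
\]
Then $H^*$ is a graded commutative algebra with
$F^a\cup F^b\subset F^{a+b}$. The operator $N$ is a derivation of it,
and is also induced by $v$. The unit $\kappa_Y\to P_\kappa$ gives
$\spe:\coh^*(Y,\kappa)\to H^*_\kappa$.

The hypercohomology of any bounded below complex of $\kappa$-sheaves
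is a right $\coh^*(Y,\kappa)$-module, functorially in the complex. On
$H^*$ this action is $x\cdot z=x\cup\spe(z)$. In particular the
operator $lx=x\cup\spe(\ell)$ acts on the weight spectral sequence of
$A$, preserves $W$ and commutes with $N$.
\end{para}

\section{Residues and currents}\label{sec:res}

\begin{para}\label{E1}
For $|I|=k+1$, let $\xi_I$ be the ordered product of the $\xi_i$
belonging to the components in $I$. The Poincar\'e residue $R_I$ sends
$\xi_I\wedge\alpha$ to $\alpha|_{Y_I}$, and kills the terms without a
pole along one of these components. Its values are forms on $Y_I$ with
log poles along the other components. Put $R^k=(R_I)_{|I|=k+1}$. Then
$R^k$ vanishes on $W_k\omega_Y$, and
\begin{equation}\label{R}
R^k(-d\eta)=(-1)^kdR^k\eta,\qquad
R^{k+1}(\theta\wedge\eta')=\rho R^k\eta'
\end{equation}
for $\eta\in\omega_Y$ and $\eta'\in W_{k+1}\omega_Y$. It induces the
usual isomorphism
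$\gr^W_{k+1}\omega_Y[1]\simeq\Omega_{Y^{(k)}}[-k]$
\cite[(3.1.5)]{HodgeII}. Therefore
\[
\gr_m^WA_\bC\simeq
\bigoplus_{0\le r\le k,\ k-2r=m}\Omega_{Y^{(k)}}[-k]\,v^r .
\]
On the summand $(k,r)$, the filtration $F^p$ consists of the forms of
degree at least $p-k+r$. By Lemma \ref{local}, the corresponding
summand of $\gr^W_mA_\bQ$ gives the ordinary rational structure
$\bQ_{Y^{(k)}}[-k]$. So $A$ is a cohomological mixed Hodge complex,
and $(H^q,W[q],F)$ is a mixed Hodge structure. The sum of the
$E_1$-terms is
\begin{equation}\label{V}
V=\bigoplus_{k\ge0}\coh^*(Y^{(k)},\bC)\otimes\bC[v]/(v^{k+1}).
\end{equation}
Here $\coh^a(Y^{(k)})v^r$ has degree $q=a+k$ and lies in $\gr^W_m$ for
$m=k-2r$. We represent its elements by closed forms or currents on
$Y^{(k)}$, with no sign for the shift. Conjugation, $C$ and $l$ act on
the first factor in the usual way, and $N$ acts as $v$. Since
$|m|\le k\le q$, we have $N^{q+1}=0$ on $H^q$.
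\end{para}

\begin{para}\label{cech}
The kernel of $v$ on $A_\bC$ is
$\bigoplus_k\gr^W_{k+1}\omega_Y[1]\,v^k$. By \eqref{R} it is
\[
\cC=\bigoplus_{k\ge0}\Omega_{Y^{(k)}}[-k]
\quad\text{with differential }(-1)^kd+\rho,
\]
and $W_{-k}\cC$ is the sum of the terms of index at least $k$. This is
the Mayer--Vietoris resolution of $\bC_Y$, which underlies the
cohomological mixed Hodge complex defining the mixed Hodge structure
on $\coh^*(Y)$ \cite[Section 4]{GS}. As $R^0\mu(1)=1$, the inclusion
$\cC\subset A_\bC$ induces $\spe$. It preserves $F$. Moreover
$\ell\in F^1\coh^2(Y,\bC)$, because a multiple of $\ell$ is a
hyperplane class. Thus $l:H^q\to H^{q+2}$ is a morphism of mixed Hodge
structures of type $(1,1)$.
\end{para}

\begin{para}
Let $\cD_Z$ be the complex of sheaves of currents on a complex
manifold $Z$. A locally integrable form $\alpha$ defines the current
$[\alpha](\phi)=\int_Z\alpha\wedge\phi$, and
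$dT(\phi)=(-1)^{a+1}T(d\phi)$ if $T$ has degree $a$. Define
$\gamma:\cD^a_{Y^{(k+1)}}\to\cD^{a+2}_{Y^{(k)}}$ by
$(\gamma T)(\phi)=T(\rho\phi)$, and put
\[
\cD=\bigoplus_{k\ge0}\cD_{Y^{(k)}}[-k]
\quad\text{with differential }(-1)^kd+\gamma .
\]
Let $W_k\cD$ be the sum of the terms of index at most $k$. Forms with
log poles are locally integrable, so we can define a map preserving
$W$ by
\[
\res:A_\bC\to\cD,\qquad
\textstyle\sum_r\eta_rv^r\mapsto([R^k\eta_0])_{k\ge0}.
\]
\end{para}

\begin{lem}\label{res}
The map $\res$ is a morphism of complexes.
\end{lem}
\begin{proof}
In one variable, $d[(\tpi)^{-1}dx/x]$ is the Dirac current at $0$.
Hence, for a form $\alpha$ with log poles on $Y_I$, the current
$d[\alpha]-[d\alpha]$ is the sum over $j\notin I$ of the direct images
of $[R_j\alpha]$, where $R_j(\xi_j\wedge\beta)=\beta|_{x_j=0}$.
Let $|I|=k+1$ and $J=I\cup\{j\}=\{j_0<\dots<j_{k+1}\}$ with $j=j_i$.
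Then $\xi_I\wedge\xi_j=(-1)^{k+1+i}\xi_J$, so
$R_jR_I=(-1)^{k+1+i}R_J$. Therefore
\[
d[R^k\eta]=[dR^k\eta]+(-1)^{k+1}\gamma[R^{k+1}\eta].
\]
By \eqref{R}, this says that
$[R^k(-d\eta)]=(-1)^kd[R^k\eta]+\gamma[R^{k+1}\eta]$.
\end{proof}

\begin{cor}\label{d1}
On $V$ we have
$d_1(\alpha v^r)=\gamma\alpha\,v^r+\rho\alpha\,v^{r+1}$.
\end{cor}
\begin{proof}
The part $v\theta\wedge$ of the differential of $A_\bC$ lowers $W$ by
one, and contributes $v\rho$ by \eqref{R}. The part $-d$ preserves
$r$. It contributes $\gamma$ for $r=0$ by Lemma \ref{res}, and hence
for all $r$, since it commutes with $v$.
\end{proof}

\section{Lefschetz operators}\label{sec:lef}

\begin{para}
By \eqref{V} and the hard Lefschetz theorem, $V$ is a representation
of $G=SL_2(\bC)\times SL_2(\bC)$, defined over $\mathbb R$, with
raising operators $N$ and $l$ and with weights $(-m,q-n)$. Let $w\in G$
be $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in
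both factors. If $\alpha\in\coh^a(Y^{(k)})$ is primitive and
$j=n-k-a$, then, as in $\Sym^k\bC^2\otimes\Sym^j\bC^2$,
\begin{equation}\label{weyl}
w(l^i\alpha\,v^r)=(-1)^{i+r}\frac{i!\,r!}{(j-i)!\,(k-r)!}\,
l^{j-i}\alpha\,v^{k-r}.
\end{equation}
\end{para}

\begin{prop}\label{harm}
There is a $G$-stable subspace $\cH\subset\kernel d_1$ which maps
isomorphically onto $\coh(V,d_1)=\gr^WH_\bC^*$.
\end{prop}
\begin{proof}
For $\alpha\in\coh^a(Y^{(k)})$ and $\beta\in\coh^*(Y^{(k)})$, put
\[
b(\alpha v^r,\beta v^{k-r})=
(-1)^r\epsilon(a)\int_{Y^{(k)}}\alpha\wedge\beta,
\]
and let $b$ vanish on all other pairs of summands. The maps $\gamma$
and $\rho$ are transposes of each other. Applying $\gamma$ reverses
the sign $\epsilon(a)$, and applying $v\rho$ reverses the sign
$(-1)^r$. So $b(d_1x,y)=-b(x,d_1y)$.

Put $(x,y)=b(Cx,w\bar y)$. By \eqref{weyl}, the subspaces
$l^i\coh^a(Y^{(k)})_{\prim}v^r$ are mutually orthogonal, and on each of
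them this form is a positive multiple of \eqref{HR}. It is therefore a
Hermitian inner product. Since $d_1$ is real and commutes with $C$,
its adjoint is $d_1^*=-w^{-1}d_1w$. The kernel $\cH$ of
$\Delta=(d_1+d_1^*)^2$ consists of cocycles and maps isomorphically
onto the cohomology. It remains to show that $\Delta$ commutes with
$G$.

The element $d_1\in\End V$ has weight $(1,1)$ and commutes with both
raising operators. So there is a $G$-linear map
$f:\bC^2\otimes\bC^2\to\End V$ sending a highest weight vector to
$d_1$. As $d_1^2=0$, the quadratic map $z\mapsto f(z)^2$ vanishes on
the orbit of that vector, hence on the irreducible quadric
$\det z=0$. Thus $f(z)^2=\det(z)\Delta_0$ for some
$\Delta_0\in\End V$, and $\Delta_0$ is $G$-invariant because $\det$
is. Since $d_1+d_1^*$ lies in the image of $f$, the operator $\Delta$
is a multiple of $\Delta_0$.
\end{proof}

\begin{cor}\label{lef}
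We have $W=W(N)$ on $H^q$, and $l^j:H^{n-j}\to H^{n+j}$ is bijective
for $j\ge0$. Every $x\in\Pi_k\subset\gr^W_kH^q_\bC$ is the class of a
$d_1$-cocycle $\alpha v^0$ with $\alpha\in\coh^{q-k}(Y^{(k)})$. If
moreover $q\le n$ and $l^{n-q+1}x=0$, then $\alpha$ can be taken
primitive.
\end{cor}
\begin{proof}
The first sentence holds because $\gr^WH_\bC^*\simeq\cH$ is a
representation of $G$. The representative of $x$ in $\cH$ has the form
$\sum_r\alpha_rv^r$, with $\alpha_r$ a class on $Y^{(k+2r)}$. It is
killed by $v^{k+1}$. As $k+1+r\le k+2r$ for $r\ge1$, only $\alpha_0$
can be nonzero. In the last case it is also killed by $l^{n-q+1}$,
which means that $\alpha_0$ is primitive on $Y^{(k)}$.
\end{proof}

The next lemma is the form of the local invariant cycle theorem that
we need.

\begin{lem}\label{lift}
Let $\beta v^0$ be a $d_1$-cocycle, with $\beta\in\coh^{q-k}(Y^{(k)})$.
Then $\beta$ lifts to some $z\in\coh^q(Y,W_{-k}\cC)$, and the class of
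$\beta v^0$ lifts to some $y\in W_kH^q_\bC$ with $N^ky=\spe(z)$.
\end{lem}
\begin{proof}
Corollary \ref{d1} gives $\rho\beta=0$. So $z$ exists by the
$E_2$-degeneration for $\cC$. For any lift $y$, both $N^ky$ and
$\spe(z)$ have the class of $\beta v^k$ in $\gr_{-k}^WH^q_\bC$. By
\eqref{jordan}, they become equal after we change $y$ by an element of
$W_{k-1}$.
\end{proof}

\section{Trace and cup product}\label{sec:trace}

\begin{para}
Let $\cC_\infty$ be defined like $\cC$, with the complexes
$\cE_{Y^{(k)}}$ of smooth forms in place of $\Omega_{Y^{(k)}}$. It is
filtered quasi-isomorphic to $(\cC,W)$. The sheaves $W_m\cC_\infty$
and $W_m\cD$ are fine, so their global sections compute their
hypercohomology. For $T\in\Gamma(Y,\cD^q)$ and
$\phi\in\Gamma(Y,\cC_\infty^{2n-q})$, put
\begin{equation}\label{pair}
\langle T,\phi\rangle=\sum_k\epsilon(q-k)\,T_k(\phi_k).
\end{equation}
Note that $q-k$ is the degree of the current $T_k$. The total
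differentials satisfy
$\langle dT,\phi\rangle=-\langle T,d\phi\rangle$. For the de Rham
terms this follows from $\epsilon(a+1)(-1)^{a+1}=-\epsilon(a)$, and
for $\gamma$ and $\rho$ from $\epsilon(a+2)=-\epsilon(a)$. So
\eqref{pair} pairs $\coh^q(Y,\cD)$ with $\coh^{2n-q}(Y,\bC)$.
\end{para}

\begin{defn}
For $x\in H^{2n}_\bC$, put $\tr(x)=\epsilon(2n)\langle\res x,1\rangle$.
In other words, $\tr(x)=T_0(1)$ if $T$ represents $\res x$.
For $x\in H^q_\bC$ and $y\in H^{2n-q}_\bC$, put $Q(x,y)=\tr(x\cup y)$.
\end{defn}

\begin{lem}\label{proj}
For $x\in H_\bC^q$ and $z\in\coh^{2n-q}(Y,\bC)$, we have
\[
\epsilon(q)\,Q(x,\spe(z))=\langle\res x,z\rangle .
\]
\end{lem}
\begin{proof}
Let $\cE_Y=\kernel(\rho:\cE_{Y^{(0)}}\to\cE_{Y^{(1)}})$. This
subcomplex of $\cC_\infty$ is a fine sheaf of differential graded
algebras. It resolves $\bC_Y$, because the radial homotopy commutes
with restriction to coordinate subspaces. Its sections restrict to
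every $Y_I$, and the wedge product makes $\cD$ a right differential
graded $\cE_Y$-module. This module structure therefore computes the
action of $\coh^*(Y,\bC)$ on $\coh^*(Y,\cD)$.

Represent $\res x$ by $T$, and $z$ by $\phi\in\Gamma(Y,\cE_Y)$. By the
functoriality in \ref{H}, the class
$\res(x\cup\spe(z))=(\res x)\cdot z$ is represented by $T\wedge\phi$.
Hence $Q(x,\spe(z))=T_0(\phi)=\epsilon(q)\langle T,\phi\rangle$.
\end{proof}

\begin{cor}\label{formal}
The map $\spe:\coh^{2n}(Y,\bQ)\to H_\bQ^{2n}$ is surjective, and
\begin{equation}\label{norm}
\tr(\spe(z))=\int_{Y^{(0)}}z .
\end{equation}
The pairing $Q$ is rational and graded symmetric, and it satisfies
\begin{gather*}
Q(lx,y)=Q(x,ly),\qquad Q(Nx,y)+Q(x,Ny)=0,\\
Q(F^p,F^{n-p+1})=0,\qquad Q(W_a,W_b)=0\quad(a+b<0).
\end{gather*}
\end{cor}
\begin{proof}
The conditions $a+k=2n$ and $a\le2(n-k)$ force $k=0$. So the part of
$V$ of degree $2n$ is $\coh^{2n}(Y^{(0)})=\coh^{2n}(Y)$. Hence $\spe$
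is onto, $H^{2n}$ is pure of type $(n,n)$, and $N=0$ on $H^{2n}$.
Since $\res 1$ is the function $1$ on $Y^{(0)}$, Lemma \ref{proj} with
$x=1$ gives \eqref{norm}. Thus $\tr$ is rational. The rule for $W$
follows from the rule for $N$ by \ref{mono} and Corollary \ref{lef},
and the other rules follow from \ref{H}.
\end{proof}

In particular, $Q$ pairs $\gr^W_kH^q$ with $\gr^W_{-k}H^{2n-q}$.

\begin{prop}\label{key}
Let $x\in\gr_k^WH_\bC^q$ and $y\in\gr^W_kH_\bC^{2n-q}$ be the classes
of $d_1$-cocycles $\alpha v^0$ and $\beta v^0$, with
$\alpha,\beta\in\coh^*(Y^{(k)})$. Then
\[
\epsilon(q)\,Q(x,N^ky)=\epsilon(q-k)\int_{Y^{(k)}}\alpha\wedge\beta .
\]
\end{prop}
\begin{proof}
By $E_2$-degeneration, $\alpha v^0$ lifts to
$\tilde x\in\coh^q(Y,W_kA_\bC)$. Then $\res\tilde x$ is represented by
a cocycle $T$ with $T_j=0$ for $j>k$, whose component $T_k$ is closed
of class $\alpha$. By Lemma \ref{lift}, $N^ky$ is the class of
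$\spe(z)$, where $z$ is represented by a cocycle $\phi$ of $\cC_\infty$
with $\phi_j=0$ for $j<k$, whose component $\phi_k$ is closed of class
$\beta$. Only the $k$-th term of \eqref{pair} survives, and
Lemma \ref{proj} gives
$\epsilon(q)Q(x,N^ky)=\langle T,\phi\rangle=\epsilon(q-k)T_k(\phi_k)$.
\end{proof}

\section{Comparison with $K$}\label{sec:K}

\begin{para}\label{K}
Give $Y_I$ the log structure induced from $Y$, and form the filtered
algebra $B_{\kappa,I}$ on it as in \ref{B}. Fujisawa's complex
$K_\kappa$ is the \v{C}ech complex of the system $B_{\kappa,I}[u]$,
with the usual \v{C}ech product.\footnote{We index by increasing
tuples, in accordance with the total order used in the proof of
\cite[Theorem 5.9]{Fu14}. With independent entries for all tuples of
distinct indices, as written in \cite[2.5]{Fu14}, one would not obtain
a resolution.} In \v{C}ech degree $k$ its filtrations are
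\[
W'_m=\bigoplus_ju^jW_{m+k-2j}B_{\kappa,I},\qquad
F^p=\bigoplus_ju^jB_{\bC,I}^{\ge p-j}.
\]
By \cite{Fu08}, the triple $(\coh^q(Y,K),W'[q],F)$ is a $\bQ$-mixed
Hodge structure, and the natural maps from $K_\bC$ and from
$\omega_{Y/\ast}$ to the \v{C}ech complex of the $\omega_{Y_I/\ast}$
induce isomorphisms of $F$-filtered spaces on hypercohomology.

In \cite{Fu14}, the operator $N_K$ is $d/du$, which has type $(-1,-1)$,
and $l_K$ is the product with the Chern class of $\cL$. The trace is
induced by a functional on $E_1^{0,2n}(K_\bC,W')$. By its definition
\cite[7.7]{Fu14}, this functional is $\int_{Y^{(0)}}$ on the summand
$\coh^{2n}(Y^{(0)},\Omega_{Y^{(0)}})$ of \v{C}ech degree zero.
\end{para}

\begin{prop}\label{compare}
The restriction $P\to K$ induces isomorphisms of mixed Hodge
structures $H^q\simeq\coh^q(Y,K)$. They respect products and traces,
and carry $l$ to $l_K$ and $N$ to $-N_K$.
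\end{prop}
\begin{proof}
The restriction is multiplicative and defined over $\bQ$, and it
commutes with $d/du$ and with $u\mapsto0$. By \ref{H} and \ref{K}, it
is an isomorphism on hypercohomology and identifies the filtrations
$F$. The inclusions $\Omega_{Y_I}\subset W_0\omega_{Y_I}$ give a
filtered morphism $(\cC,W)\to(K_\bC,W')$. It is compatible with the
maps from $\bC_Y$, so it induces $\spe$. Hence both traces satisfy
\eqref{norm}, and they agree.

It remains to show that $W=W'$ on $H^q_\bC$. By Corollary \ref{lef}
and Lemma \ref{lift}, every element of $\Pi_k$ has a lift $y\in W_k$
such that $N^ky$ comes from $W_{-k}\cC$. Thus $N^ky\in W'_{-k}$. Since
$N^k$ is strict for $W'$, we have $N^ky=N^ky'$ with $y'\in W'_k$. By
\eqref{jordan}, $y-y'\in W_{k-1}$, so $y'$ is another lift. Applying
powers of $N$, we find that every element of $\gr_m^W$ has a lift in
$W'_m$. Induction on $m$ gives $W_m\subset W'_m$. The identity is then
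a morphism of mixed Hodge structures, and strictness gives $W=W'$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{defn}
For $q\le n$, put $H^q_\prim=\kernel(l^{n-q+1}:H^q\to H^{2n-q+2})$ and
\[
S_{q,\prim}(x,y)=\epsilon(q)\,Q(x,l^{n-q}y)\qquad(x,y\in H^q_\prim).
\]
For every $q$, Corollary \ref{lef} gives the Lefschetz decomposition
\begin{equation}\label{dec}
H^q=\bigoplus_{j\ge\max(0,q-n)}l^jH_\prim^{q-2j},
\end{equation}
and we put
$S_q(\sum l^jx_j,\sum l^jy_j)=\sum S_{q-2j,\prim}(x_j,y_j)$.
\end{defn}

\begin{thm}\label{main}
Let $Y\to\ast$ and $\cL$ be as in \ref{setting}. Then
\[
(H^q_\prim,W[q],F,N,S_{q,\prim})\quad(q\le n)
\qquad\text{and}\qquad(H^q,W[q],F,N,S_q)\quad(q\ge0)
\]
are polarized mixed Hodge structures over $\bQ$. The same holds for
$(\coh^q(Y,K),W'[q],F,-N_K,S_q)$, with the form $S_q$ of \cite{Fu14}.
\end{thm}
\begin{proof}
The operator $l$ has type $(1,1)$ and commutes with $N$. So
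\eqref{dec} is a decomposition into $N$-stable mixed Hodge
substructures, orthogonal for $S_q$, whose $j$-th summand is
$H_\prim^{q-2j}$ with types shifted by $(j,j)$. It therefore suffices
to treat $H^q_\prim$.

Condition (a) of Definition \ref{pmhs} holds on $H^q$ by \ref{H},
\ref{E1} and Corollary \ref{lef}, and hence on this direct summand.
Corollary \ref{formal} shows that $S_{q,\prim}$ is rational and
$(-1)^q$-symmetric, and that it satisfies (b).

For (c), let $0\ne x\in\gr_k^WH^q_\prim$ with $N^{k+1}x=0$. By
Corollary \ref{lef}, $x$ is the class of a cocycle $\alpha v^0$, where
$\alpha\in\coh^{q-k}(Y^{(k)})$ is primitive and nonzero. Then $Cx$ and
$l^{n-q}\bar x$ are the classes of $C\alpha\,v^0$ and
$l^{n-q}\bar\alpha\,v^0$. Proposition \ref{key} yields
\[
S_{q,\prim}(Cx,N^k\bar x)
=\epsilon(q-k)\int_{Y^{(k)}}C\alpha\wedge\bar\alpha\wedge\ell^{n-q}.
\]
This is positive by \eqref{HR}, since $n-q=\dim Y^{(k)}-(q-k)$.

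Finally, the form $S_q$ of \cite[8.13, 8.15]{Fu14} is built from the
product, the trace and $l_K$ by the same formulas as ours. So the last
assertion follows from Proposition \ref{compare}.
\end{proof}

\begin{rmk}\label{sign}
In terms of $N_K$, the positivity just proved reads
\[
S_q(N_K^kCx,\bar x)=(-1)^kS_q(Cx,N_K^k\bar x)>0
\qquad(0\ne x\in\Pi_k).
\]
So one may keep $N_K$ in the theorem if its powers are placed in the
first argument. With Definition \ref{pmhs}, the sign must be changed
whenever $\Pi_k\ne0$ for some odd $k$, as happens for $H^1$ of a cycle
of rational curves. The statement of \cite[Theorem 8.16]{Fu14} has
$N_K$, but the computation there agrees with ours: in the last display
of the proof of \cite[Theorem 8.14]{Fu14}, a factor $(-1)^i$ is present
in the second line and is lost in the third. This is the known
difference of sign between the geometric monodromy logarithm and the
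operator of Schmid and Cattani--Kaplan--Schmid; see \cite[2.2]{KChen}.
\end{rmk}

\end{document}
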